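\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gfr}{\mathfrak g}
\newcommand{\tGfr}{\tilde{\mathfrak g}}
\newcommand{\Hfr}{\mathfrak h}
\newcommand{\tHfr}{\tilde{\mathfrak h}}
\newcommand{\End}{{\rm End}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\head}[1]{\bigskip\noi{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[2]{\medskip\noi{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}{\noi{\it Proof}. }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\centerline{\bf Norms and the building of a centralizer}
\centerline{\bf in a classical group}
\bigskip
\centerline{\it Claude. Autonomous unpublished manuscript}
\vskip1cm

\centerline{\bf Abstract}
\medskip

Let $G$ be a symplectic, orthogonal or unitary group over a non-archimedean
locally compact field of odd residual characteristic, and let $H$ be the
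centralizer in $G$ of a semisimple element of the Lie algebra. Broussous and
Stevens constructed a natural set of embeddings of the enlarged building of
$H$ in the building of $G$. These are affine and equivariant, send apartments
into apartments, and respect the Lie algebra filtrations. In some cases the last
property singles out the embedding, and the same holds for general linear groups.
We give a short proof of these results, starting from the description of
buildings by norms. Uniqueness comes from the Hahn--Banach theorem for norms,
which also yields the further cases first proved by Skodlerack.

\head{Introduction}

Let $F_o$ be a non-archimedean locally compact field of odd residual
characteristic, and let $F/F_o$ be an extension of degree at most $2$. Let $G$
be the isometry group of a non-degenerate $\epsilon$-hermitian form over $F$,
with Lie algebra $\Gfr$ and building $I$. Take $\beta\in\Gfr$ such that
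$F[\beta]$ is a product of fields, not necessarily separable over $F$. The
centralizer $H$ of $\beta$ in $G$ is a product of classical groups, indexed by
a set $J_o$, and of general linear groups, indexed by a set $J_+$. Write $\Hfr$
for its Lie algebra and $I^1_\beta$ for its enlarged building.

The main theorem of Broussous and Stevens \cite{BS} provides a natural set of
injections $j_\beta:I^1_\beta\to I$, with a single element when
$J_+=\emptyset$, such that:
\smallskip

\noi a) $j_\beta$ is affine;

\noi b) $j_\beta$ commutes with the action of $H$;

\noi c) the image of each apartment lies in an apartment;

\noi d) $\Gfr_{j_\beta(x),r}\cap\Hfr=\Hfr_{x,r}$ for all $x\in I^1_\beta$ and
$r\in\RR$.
\smallskip

\noi They also show that d) determines $j_\beta$ when $F[\beta]$ is a field
and $\beta\ne0$, and that it determines the analogous map for general linear
groups, due to Broussous and Lemaire \cite{BL}. They conjecture that d)
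determines $j_\beta$ whenever $J_+=\emptyset$. Skodlerack \cite{Sk} proved this,
apart from a necessary exception for the split group ${\rm O}_2$. He also
treated quaternionic groups, which we do not consider. His proof of existence
rests on the main theorem of \cite{BL} and on the uniqueness theorem of
\cite{BS} for general linear groups.

We prove here all these statements of \cite{BS}, and the conjecture in
Skodlerack's form. The only results we use are the existence of splitting bases
and the description of buildings by norms, due to Goldman and Iwahori \cite{GI}
and to Bruhat and Tits \cite{BT1}, \cite{BT2}.

The main simplification concerns uniqueness. In \cite{BS} one shows first, by
duality for the trace form, that the unknown point is fixed by $F[\beta]^\times$,
and then appeals to the theory of square lattice functions. We compare the two
norms directly. Any non-zero vector can be sent to any other by a rank one
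operator of the best possible norm, and this forces the difference of the two
norms to be constant (Lemma 8.1). A skew version of the same operator deals with
the kernel of $\beta$, without roots or matrices. In the proof of existence,
the comparison of dualities over $F$ and over an extension becomes the
computation of one infimum, with no traces or ramification theory. Property d)
comes from a symmetric formula for the operator norm, and a) is obtained
together with c).

Several ideas are borrowed. The construction of $j_\beta$ as a direct sum, the
lifting of the form along a linear form, the choice of the apartment in {\S}6,
and the use of $\beta$ to turn symmetric elements into skew ones are from
\cite{BS}. Splitting the unknown point by the idempotents of $F[\beta]$, and
treating $\ker\beta$ separately, are from \cite{Sk}.

Sections 1 to 3 contain the facts on norms and buildings that we need, and
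{\S}4 describes the centralizer. The maps $j_\beta$ are defined in {\S}5, where
b) is proved. Properties a) and c) are proved in {\S}6, and d) in {\S}7.
Uniqueness is the subject of {\S}8 for general linear groups and of {\S}9 for
classical groups.

\head{1. Notation}

The valuation $v$ of $F_o$ is extended to all finite extensions, without
renormalization. The extension is unique, so $F_o$-isomorphisms preserve it. We
have $v(2)=0$.

Let $\sigma$ generate ${\rm Gal}(F/F_o)$ and let $\epsilon=\pm1$. We fix a
finite dimensional $F$-vector space $V$ with a non-degenerate form $h$ which is
linear in the second variable and satisfies $h(z,w)=\epsilon h(w,z)^\sigma$. The
adjoint involution of $\tGfr=\End_FV$ is also written $\sigma$, so that
$h(aw,z)=h(w,a^\sigma z)$. Then
$$
G=\{g\in\tGfr\ ;\ g^\sigma g=1\},\qquad
\Gfr=\{a\in\tGfr\ ;\ a+a^\sigma=0\}.
$$
An {\it orthogonal hyperbolic plane} is a non-degenerate isotropic space of
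dimension $2$ with a symmetric bilinear form. Infima over vectors are always
taken over non-zero vectors.

\head{2. Norms and duality}

Let $K$ be a finite extension of $F_o$ and $W$ a finite dimensional $K$-vector
space. A {\it $K$-norm} on $W$ is a map $\alpha:W\to\RR\cup\{\infty\}$, finite
except at $0$, such that
$$
\alpha(w+z)\geqslant\min(\alpha(w),\alpha(z)),\qquad
\alpha(cw)=v(c)+\alpha(w)\quad(c\in K).
$$
If $K$ contains $F$, a $K$-norm is in particular an $F$-norm. A decomposition
$W=\bigoplus W_l$ {\it splits} $\alpha$ if $\alpha(\sum w_l)=\min\alpha(w_l)$
for $w_l\in W_l$. We then write $\alpha=\bigoplus\alpha_l$, with
$\alpha_l=\alpha|W_l$. A basis splits $\alpha$ if the corresponding decomposition
into lines does. Every norm has a splitting basis (\cite{GI}, {\S}1).

The {\it operator norm} of an endomorphism $a$ is
$$
\nu_\alpha(a)=\inf_w\,[\alpha(aw)-\alpha(w)].
$$
It is a norm on $\End_KW$ and satisfies
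$\nu_\alpha(ab)\geqslant\nu_\alpha(a)+\nu_\alpha(b)$. Its definition does not
involve the field of scalars, and it is unchanged when a constant is added to
$\alpha$. A decomposition splits $\alpha$ if and only if its projections satisfy
$\nu_\alpha\geqslant0$. If $\alpha=\bigoplus\alpha_l$ and $a$ stabilizes each
$W_l$, then
$$
\nu_\alpha(a)=\min_l\nu_{\alpha_l}(a|W_l).\leqno(2.1)
$$

The next lemma is the finite dimensional case of the non-archimedean
Hahn--Banach theorem \cite{In}.

\stat{Lemma 2.2.}{Let $\alpha$ be a $K$-norm on $W$ and let $w\ne0$. There is
a $K$-linear form $f$ with $f(w)=1$ and
$v(f(z))\geqslant\alpha(z)-\alpha(w)$ for all $z$. Hence, for any $w'\in W$, the
endomorphism $b:z\mapsto f(z)w'$ satisfies
$$
bw=w',\qquad \nu_\alpha(b)\geqslant\alpha(w')-\alpha(w).
$$}

\pf Write $z=\sum z_ke_k$ in a splitting basis. Choose $k$ such that
$\alpha(w)=\alpha(w_ke_k)$ and put $f(z)=z_k/w_k$. Then
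$v(f(z))=\alpha(z_ke_k)-\alpha(w)\geqslant\alpha(z)-\alpha(w)$.\fin

If $W$ carries a non-degenerate $\epsilon$-hermitian form $\phi$, the
{\it dual} of $\alpha$ is
$$
\bar\alpha(w)=\inf_z\,[v(\phi(w,z))-\alpha(z)],
$$
and $\alpha$ is {\it self-dual} if $\bar\alpha=\alpha$. For $c\in\RR$, the dual
of $\alpha+c$ is $\bar\alpha-c$. Unless another form is named, duality refers to
$h$ or to its restriction to a non-degenerate subspace.

\stat{Lemma 2.3.}{If $\alpha$ is a self-dual norm on $V$, then
$\nu_\alpha(a^\sigma)=\nu_\alpha(a)$ for all $a\in\tGfr$.}

\pf Since $\alpha=\bar\alpha$, we have
$\nu_\alpha(a)=\inf_{w,z}[v(h(aw,z))-\alpha(w)-\alpha(z)]$. Now use
$v(h(aw,z))=v(h(a^\sigma z,w))$.\fin

Call a decomposition $V=\bigoplus_{l\in L}W_l$ {\it self-dual} if $L$ has an
involution $l\mapsto-l$ such that $h(W_l,W_k)=0$ for $k\ne-l$. Then $h$ puts
$W_l$ and $W_{-l}$ in duality. Let $L_o$ be the set of fixed indices, and let
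$L_+$ contain one index from each remaining pair.

\stat{Lemma 2.4.}{The self-dual norms split by such a decomposition correspond
bijectively, by restriction, to the families $(\alpha_l)_{l\in L_o\cup L_+}$ of
norms on the $W_l$ with $\alpha_l$ self-dual for $l\in L_o$. If a basis of $W_l$
splits such a norm, so does the dual basis of $W_{-l}$.}

\pf For a norm $\alpha_l$ on $W_l$ and $w\in W_{-l}$, put
$\alpha_l^*(w)=\inf_{z\in W_l}[v(h(w,z))-\alpha_l(z)]$. When a norm is split by
a decomposition, the ultrametric inequality shows that an infimum of this kind
may be taken over the vectors $z$ of the summands only. We use this twice.

First, if $(e_k)$ splits $\alpha_l$ and $(e_{-k})$ is the dual basis, then
$$
\alpha_l^*\Big(\sum c_ke_{-k}\Big)=\min_k\,[v(c_k)-\alpha_l(e_k)].
$$
So $\alpha_l^*$ is a norm split by $(e_{-k})$, and $\alpha_l^{**}=\alpha_l$.
Secondly, the dual of $\bigoplus_{l\in L}\alpha_l$ is
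$\bigoplus_{l\in L}\alpha_l^*$. Thus $\bigoplus\alpha_l$ is self-dual exactly
when $\alpha_{-l}=\alpha_l^*$ for all $l\in L_o\cup L_+$.\fin

\head{3. The buildings as sets of norms}

We recall the description of Bruhat and Tits. The group ${\rm GL}_K(W)$ acts on
norms by $(g\alpha)(w)=\alpha(g^{-1}w)$. Any two points of a building lie in an
apartment, where their barycenters are computed. A map is {\it affine} if it
preserves barycenters.

\stat{Proposition 3.1 {\rm(\cite{BT1}, 2.11, 2.13)}.}{There is an affine
equivariant bijection from the enlarged building of ${\rm GL}_K(W)$ to the set
of $K$-norms on $W$, unique up to adding a real constant. The apartments are the
sets of norms split by a given basis $(e_k)$, and the $\alpha(e_k)$ are affine
coordinates on them. The non-enlarged building is the set of norms modulo
constants.}

A {\it Witt decomposition} of $(W,\phi)$ is a decomposition
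$W=W^+\oplus W^o\oplus W^-$, together with dual bases $(e_k)$ of $W^+$ and
$(e_{-k})$ of $W^-$, in which $W^+$ and $W^-$ are totally isotropic and
$W^o=(W^+\oplus W^-)^\perp$ is anisotropic. It splits a norm if the decomposition
into $W^o$ and the lines $Ke_{\pm k}$ does.

\stat{Proposition 3.2 {\rm(\cite{BT2}, 2.5, 2.9, 2.11, 2.12)}.}{The self-dual
norms form a convex subset of the set of $K$-norms on $W$, and there is a unique
affine equivariant bijection onto it from the building of the isometry group of
$\phi$. The apartments are the sets of self-dual norms split by a given Witt
decomposition. On such an apartment the $\alpha(e_k)$, $e_k\in W^+$, are affine
coordinates, and $\alpha(w)=\frac12v(\phi(w,w))$ for $w\in W^o$.}

In particular, every self-dual norm is split by some Witt decomposition, and an
anisotropic space has only one self-dual norm. For an orthogonal hyperbolic plane
the building is understood to be the enlarged one, a line on which the group acts
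by translations and reflections.

If $y\in I$ has norm $\gamma$, its {\it Lie algebra filtration} is
$$
\Gfr_{y,r}=\{a\in\Gfr\ ;\ \nu_\gamma(a)\geqslant r\},\qquad r\in\RR.
$$
The same formula is used for all the groups in Propositions 3.1 and 3.2. This
is the filtration of \cite{BS}: for the lattice function
$\Lambda(s)=\{w\,;\,\gamma(w)\geqslant s\}$, the condition
$\nu_\gamma(a)\geqslant r$ says that $a\Lambda(s)\subset\Lambda(s+r)$ for all
$s$. Lemaire \cite{Le} has identified it with the Moy--Prasad filtration.

\head{4. The centralizer and its building}

Fix $\beta\in\Gfr$ such that $E=F[\beta]$ is a product of fields $E_i$. Let
$\one_i$ be the idempotents, and put $V_i=\one_iV$ and $\beta_i=\one_i\beta$. As
$E$ is $\sigma$-stable, the rule $\one_i^\sigma=\one_{-i}$ defines an involution
of the indices. Let $J_o$ be the set of fixed indices, and let $J_+$ contain one
index from each remaining pair. The decomposition $V=\bigoplus V_i$ is self-dual,
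because $h(\one_iw,\one_kz)=h(w,\one_{-i}\one_kz)$.

The centralizer of $\beta$ in $\tGfr$ is $\tHfr=\prod\End_{E_i}V_i$. We extend
elements of $\End_{E_i}V_i$ by zero on the other summands, and write $a_i$ for
the components of $a\in\tHfr$. Such an $a$ lies in $\Hfr=\tHfr\cap\Gfr$ if and
only if $a_{-i}=-a_i^\sigma$ for all $i$. Similarly $H=\tHfr\cap G$ is the product
of the groups
$$
H_i=\{g\in\End_{E_i}V_i\ ;\ g^\sigma g=\one_i\}\quad(i\in J_o),\qquad
H_i={\rm GL}_{E_i}(V_i)\quad(i\in J_+).
$$

\stat{Lemma 4.1.}{Let $i\in J_o$. There are an $F$-linear form
$\lambda:E_i\to F$ and a non-degenerate $\epsilon$-hermitian form
$h_i:V_i\times V_i\to E_i$, relative to $\sigma|E_i$, such that
$h=\lambda\circ h_i$ on $V_i$, the isometry group of $h_i$ is $H_i$, and every
$E_i$-norm on $V_i$ has the same dual for $h_i$ as for $h$.}

\pf Apply Lemma 2.2 to the $F$-norm $v$ on $E_i$ and the vector $1$, and put
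$\lambda(e)=\frac12(f(e)+f(e^\sigma)^\sigma)$. This $F$-linear form commutes
with $\sigma$, and satisfies $\lambda(1)=1$ and $v(\lambda(e))\geqslant v(e)$.
Therefore
$$
\inf_{e\in E_i^\times}[v(\lambda(ec))-v(e)]=v(c),\qquad c\in E_i,\leqno(4.2)
$$
the infimum being attained at $e=c^{-1}$ if $c\neq0$.

Since $E_i$ is a field, each $F$-linear form on it is $e\mapsto\lambda(ec)$ for
a unique $c\in E_i$. So we may define $h_i$ by
$$
h(w,ez)=\lambda(e\,h_i(w,z)),\qquad e\in E_i.
$$
By the uniqueness of $c$, the form $h_i$ is $E_i$-linear in $z$, and the identities
$h(z,ew)=\epsilon h(w,e^\sigma z)^\sigma$ and $h(aw,ez)=h(w,ea^\sigma z)$, for
$a\in\End_{E_i}V_i$, show that it is $\epsilon$-hermitian with adjoint involution
$\sigma$. It is non-degenerate because $h|V_i$ is.

Finally, let $\alpha$ be an $E_i$-norm. Replacing $z$ by $ez$ and using (4.2),
we get
\begin{align*}
\inf_z\,[v(h(w,z))-\alpha(z)]
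&=\inf_z\inf_e\,[v(\lambda(e\,h_i(w,z)))-v(e)-\alpha(z)]\\
&=\inf_z\,[v(h_i(w,z))-\alpha(z)].\tag*{$\square$}
\end{align*}

Let $I_i$ be the enlarged building of the classical or general linear group
$H_i$. As in \cite{BS}, we put
$$
I^1_\beta=\prod_{i\in J_o\cup J_+}I_i,
$$
with the product apartments and affine structure. When $\beta$ is semisimple this
is the enlarged building of the reductive group $H$. For $x=(x_i)\in I^1_\beta$,
the filtration $\Hfr_{x,r}$ of $\Hfr$ is the product of the filtrations attached
to the $x_i$.

For $i\in J_o$, Proposition 3.2 and Lemma 4.1 identify $I_i$ with the set of
$E_i$-norms on $V_i$ which are self-dual {\it for $h$}. This identification is
the only affine $H_i$-equivariant one, so it does not depend on $\lambda$. For
$i\in J_+$, Proposition 3.1 identifies $I_i$ with the set of all $E_i$-norms on
$V_i$, and here there is a choice of one real constant.

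\head{5. The embeddings}

Fix the identifications for $i\in J_+$. A point $x\in I^1_\beta$ is then a family
of norms $(\alpha_i)_{i\in J_o\cup J_+}$. By Lemma 2.4, there is a unique
self-dual $F$-norm $\alpha_x$ on $V$ which is split by $\bigoplus V_i$ and
extends the $\alpha_i$. We define $j_\beta(x)$ to be the point of $I$ with norm
$\alpha_x$. In terms of lattice functions, this is the direct sum used in
\cite{BS}, {\S}6.

\stat{Theorem 5.1.}{The maps $j_\beta$ are injective and $H$-equivariant. The set
which they form depends on $h$ only through its adjoint involution. It has one
element if $J_+=\emptyset$.}

\pf The $\alpha_i$ are restrictions of $\alpha_x$, which gives injectivity. An
element $g\in H$ preserves $h$ and each $V_i$. So $g\alpha_x$ is self-dual, split,
and extends the $g_i\alpha_i$; that is, $g\alpha_x=\alpha_{gx}$.

A form with the same adjoint involution as $h$ is a multiple $uh$, with
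$u\in F^\times$. A norm $\alpha$ is self-dual for $h$ if and only if
$\alpha+v(u)/2$ is self-dual for $uh$. By the uniqueness in Proposition 3.2,
passing to $uh$ therefore adds $v(u)/2$ to the norms attached to the points of $I$
and of the $I_i$, $i\in J_o$. Add the same constant to the identifications for
$i\in J_+$. Then $\alpha_x$ becomes $\alpha_x+v(u)/2$, and the point $j_\beta(x)$
is unchanged. If $J_+=\emptyset$, no choice has been made.\fin

\head{6. Apartments and affine structures}

\stat{Proposition 6.1.}{Each map $j_\beta$ sends every apartment of $I^1_\beta$
into an apartment of $I$, and is affine.}

\pf An apartment ${\cal A}$ of $I^1_\beta$ is given by Witt decompositions
$V_i=V_i^+\oplus V_i^o\oplus V_i^-$ for the forms $h_i$, $i\in J_o$, and by
$E_i$-bases of the $V_i$, $i\in J_+$. For $i\in J_+$ put $V_i^+=V_i$, $V_i^o=0$
and $V_i^-=V_{-i}$. Summing over $J_o\cup J_+$, we obtain a decomposition
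$$
V=V^+\oplus V^o\oplus V^-.
$$
It is self-dual, since $h=\lambda\circ h_i$ on $V_i$ for $i\in J_o$, and it splits
$\alpha_x$ for every $x\in{\cal A}$.

The restriction of $\alpha_x$ to $V^o$ does not depend on $x\in{\cal A}$, by
Proposition 3.2. It is self-dual by Lemma 2.4, so we may choose a Witt
decomposition of $(V^o,h)$ which splits it.

For each $i$, choose an $F$-basis of $E_i$ splitting the norm $v$. Multiply its
elements $c$ by the vectors $e$ of the given $E_i$-basis of $V_i^+$. As $i$ varies,
the products $ce$ form an $F$-basis of $V^+$ which splits $\alpha_x|V^+$ for all
$x\in{\cal A}$. By Lemma 2.4, the dual basis of $V^-$ splits $\alpha_x|V^-$.

These two bases and the decomposition of $V^o$ make up a Witt decomposition of
$V$, whose apartment contains $j_\beta({\cal A})$. The coordinates of $j_\beta(x)$
in it are the numbers
$$
\alpha_x(ce)=v(c)+\alpha_x(e),
$$
together with constants coming from $V^o$. The $\alpha_x(e)$ are the coordinates
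of $x$ in ${\cal A}$, so $j_\beta$ is affine on ${\cal A}$. Any two points of
$I^1_\beta$ lie in an apartment, so $j_\beta$ is affine.\fin

\head{7. The Lie algebra filtrations}

\stat{Proposition 7.1.}{For $x\in I^1_\beta$ and $r\in\RR$, we have
$\Gfr_{j_\beta(x),r}\cap\Hfr=\Hfr_{x,r}$.}

\pf Put $\alpha=\alpha_x$ and let $a\in\Hfr$. By (2.1), $\nu_\alpha(a)$ is the
least of the $\nu_\alpha(a_i)$. As $a_{-i}=-a_i^\sigma$, Lemma 2.3 gives
$\nu_\alpha(a_{-i})=\nu_\alpha(a_i)$. Hence
$$
\nu_\alpha(a)=\min_{i\in J_o\cup J_+}\nu_{\alpha_i}(a_i).\leqno(7.2)
$$
The two sides define the two filtrations.\fin

\head{8. Uniqueness for the general linear group}

\stat{Lemma 8.1.}{Let $K/F$ be a finite extension and $W$ a finite dimensional
$K$-vector space. Let $\alpha$ be a $K$-norm and $\gamma$ an $F$-norm on $W$. If
$\nu_\gamma(a)\geqslant\nu_\alpha(a)$ for all $a\in\End_KW$, then $\gamma-\alpha$
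is constant on $W\setminus\{0\}$.}

\pf Let $w,w'$ be non-zero, and take $b$ as in Lemma 2.2. Then
$$
\gamma(w')-\gamma(w)\ \geqslant\ \nu_\gamma(b)\ \geqslant\ \nu_\alpha(b)
\ \geqslant\ \alpha(w')-\alpha(w).
$$
Exchanging $w$ and $w'$ gives the opposite inequality.\fin

For the rest of this section only, let $\beta$ be any element of $\tGfr$ such
that $E=F[\beta]$ is a field, and put $\tHfr=\End_EV$. Let $\tilde I_\beta$ and
$\tilde I$ be the non-enlarged buildings of ${\rm GL}_E(V)$ and ${\rm GL}_F(V)$.
The map $\tilde j_\beta:\tilde I_\beta\to\tilde I$ of \cite{BL} sends the class
of an $E$-norm to its class as an $F$-norm. The operator norm does not involve
the field, so $\tGfr_{\tilde j_\beta(x),r}\cap\tHfr=\tHfr_{x,r}$.

\stat{Theorem 8.2.}{If $x\in\tilde I_\beta$ and $y\in\tilde I$ satisfy
$\tHfr_{x,r}\subset\tGfr_{y,r}$ for all $r\in\RR$, then $y=\tilde j_\beta(x)$.
Thus $\tilde j_\beta$ is the only map compatible with the filtrations.}

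\pf Apply Lemma 8.1 to norms $\alpha$ and $\gamma$ representing $x$ and $y$.\fin

\head{9. Uniqueness for classical groups}

We return to the situation of {\S}4.

\stat{Theorem 9.1.}{Assume that $\ker\beta$ is not an orthogonal hyperbolic
plane. If $x\in I^1_\beta$ and $y\in I$ satisfy $\Hfr_{x,r}\subset\Gfr_{y,r}$ for
all $r\in\RR$, then $y=j_\beta(x)$ for one of the maps $j_\beta$. In particular,
if $J_+=\emptyset$, then $j_\beta$ is the only map $I^1_\beta\to I$ with
property~{\rm d)}.}

This contains Theorem 11.2 of \cite{BS}, where $E$ is a field and $\beta\ne0$.
In that case $\ker\beta=0$, and Step 2 below is not needed.
\medskip

\pf Fix one of the maps $j_\beta$. Put $\alpha=\alpha_x$, and let $\gamma$ be the
norm of $y$. By Proposition 7.1, the hypothesis reads
$$
\nu_\gamma(a)\geqslant\nu_\alpha(a),\qquad a\in\Hfr.\leqno(9.2)
$$
We shall prove that $\bigoplus V_i$ splits $\gamma$, and that $\gamma-\alpha$ is
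constant on $V_i\setminus\{0\}$ for each $i\in J_o\cup J_+$.
\smallskip

{\it Step 1: the summands on which $\beta$ is invertible.} Let
$i\in J_o\cup J_+$ with $\beta_i\ne0$. Let $s,t\in E$ act as $\beta$ and
$\beta^{-1}$ on $V_i+V_{-i}$, and as $0$ on the other summands. They are skew and
central in $\tHfr$, and (7.2) gives $\nu_\alpha(s)=v(\beta_i)=-\nu_\alpha(t)$. For
$a\in\End_{E_i}V_i$ we have
$$
2a=(a-a^\sigma)+t\cdot s(a+a^\sigma).
$$
The three elements $a-a^\sigma$, $t$ and $s(a+a^\sigma)$ lie in $\Hfr$. By Lemma
2.3, the values of $\nu_\alpha$ on them are at least $\nu_\alpha(a)$, $-v(\beta_i)$
and $v(\beta_i)+\nu_\alpha(a)$ respectively. By (9.2) the same bounds hold for
$\nu_\gamma$, whence
$$
\nu_\gamma(a)\geqslant\nu_\alpha(a),\qquad a\in\End_{E_i}V_i.
$$
By (2.1) and Lemma 8.1, $\gamma-\alpha$ is constant on $V_i\setminus\{0\}$. Taking
$a=\one_i$, we also get $\nu_\gamma(\one_{-i})=\nu_\gamma(\one_i)\geqslant0$.

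Since $\beta$ generates $E$, at most one index has $\beta_i=0$. This index lies in
$J_o$, with $E_i=F$ and $V_i=\ker\beta$. The idempotents have sum $1$, so all of
them satisfy $\nu_\gamma(\one_i)\geqslant0$. Thus $\bigoplus V_i$ splits $\gamma$,
and $\gamma|V_i$ is self-dual for $i\in J_o$ by Lemma 2.4.
\smallskip

{\it Step 2: the kernel $W$ of $\beta$.} If $W$ is anisotropic, it has only one
self-dual norm, and $\gamma=\alpha$ on $W$. Suppose that $W$ is isotropic. Call two
non-zero vectors $w,w'\in W$ {\it linked} if
$$
h(w,w')+h(w',w)=0.
$$
We claim that $\gamma-\alpha$ takes the same value on linked vectors. Take the
linear form $f$ on $W$ given by Lemma 2.2 for $\alpha$ and $w$, and define elements
of $\End_FW\subset\tHfr$ by
$$
p(z)=f(z)w,\qquad b(z)=f(z)w',\qquad a=b-b^\sigma+b^\sigma p.
$$
Since $pw=w$, we have $aw=w'$. Since $\nu_\alpha(p)\geqslant0$, Lemma 2.3 gives
$\nu_\alpha(a)\geqslant\nu_\alpha(b)\geqslant\alpha(w')-\alpha(w)$. Moreover
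$a+a^\sigma=b^\sigma p+p^\sigma b$, so that for $z,z'\in W$,
$$
h(z,(a+a^\sigma)z')=f(z)^\sigma f(z')\,[h(w',w)+h(w,w')]=0.
$$
Hence $a\in\Hfr$, and (9.2) gives
$$
\gamma(w')-\gamma(w)\geqslant\nu_\gamma(a)\geqslant\alpha(w')-\alpha(w).
$$
The claim follows by symmetry.

In the symplectic case any two non-zero vectors are linked. Otherwise, the map
$z\mapsto h(w,z)+h(z,w)$ is $F_o$-linear, with values in the $F_o$-line
$\{c\in F\,;\,c^\sigma=\epsilon c\}$. Also $\dim_{F_o}W\geqslant3$, because $W$
is isotropic and is not an orthogonal hyperbolic plane. Two such maps therefore
have a common non-zero vector in their kernels, so any two non-zero vectors are
linked to a third. In all cases $\gamma-\alpha$ is constant on $W\setminus\{0\}$.
\smallskip

{\it Step 3.} We now have $\gamma|V_i=\alpha_i+c_i$, with $c_i\in\RR$, for all
$i\in J_o\cup J_+$. For $i\in J_o$, both $\alpha_i$ and $\alpha_i+c_i$ are
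self-dual, so $c_i=0$. For $i\in J_+$, add $c_i$ to the chosen identification of
$I_i$. Then $\gamma$ is the self-dual split norm which extends the norms of the
$x_i$, that is, $y=j_\beta(x)$.\fin

The assumption on $\ker\beta$, which is that of \cite{Sk}, cannot be removed. If
$V_i=\ker\beta$ is an orthogonal hyperbolic plane, the Lie algebra of $H_i$
consists of the matrices ${\rm diag}(c,-c)$ in a Witt basis. Their operator norm
is $v(c)$ at every point of the line $I_i$. Composing $j_\beta$ with a translation
of this line therefore gives another map with property d).

\end{document}
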